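\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\PCA}{\Pi^1_1\text{-CA}}
\newcommand{\BI}{\mathrm{BI}(\mathcal O_2)}
\newcommand{\cH}{\mathcal H}

\begin{document}
\title{An upper bound on the immersion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krombholz and Rathjen (2020) bounded the ordinal of the Robertson--Seymour immersion theorem by $\psi_0(\Omega_\omega^{\omega^\omega})$. We lower this bound to $\psi_0(\Omega_\omega\cdot\varepsilon_{\Omega_3+1})$ and show that their axiom of $\Pi^1_3$-induction is not needed for this theorem. To this end we derive the immersion theorem from the finite results of the Graph Minors series, using $\Pi^1_1$-comprehension, induction on the natural numbers and a single further transfinite induction.
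\end{abstract}

\section{Introduction}

A graph $H$ is immersed in a graph $G$ if its vertices can be mapped injectively to vertices of $G$, and its edges to edge-disjoint paths joining the images of their ends. Our graphs are finite and loopless and may have parallel edges. The immersion theorem of Graph Minors XXIII (2010) says that this relation is a well-quasi-order (wqo). In other words, there is no infinite \emph{bad} sequence, one in which no term is below a later term. The height of the tree of finite bad sequences is the \emph{maximal order type} of the relation, and measures the strength of the theorem.

Friedman, Robertson and Seymour (1987) showed that the graph minor theorem reaches the ordinal $\psi_0(\Omega_\omega)$ of $\PCA_0$. Krombholz and Rathjen (2020) analysed the proofs of the graph minor and immersion theorems. They carried them out in $\PCA_0+\Pi^1_2\text{-BI}+\Pi^1_3\text{-IND}$ and obtained the upper bound $\psi_0(\Omega_\omega^{\omega^\omega})$, which is the best published bound known to us. They also asked whether the nested transfinite inductions of the series are necessary.

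For immersions, most of them are not. We give a proof in which all transfinite inductions but one have a $\Pi^1_1$ induction formula. The remaining induction runs along a wqo that is fixed at the outset, and whose elements are parts of graphs attached by at most three edges. This is the origin of the index $3$ in our bound.

Let $\mathcal O_j$ be the $j$-th hyperjump of the empty set. Let $\BI$ be the scheme of transfinite induction, for all formulas, along well-founded trees recursive in $\mathcal O_2$. As usual, $\PCA$ includes full induction on the natural numbers. We write $\psi_i$ for the function $\psi_{\Omega_{i+1}}$ of Buchholz (1992).

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}[a)]
\item The immersion theorem is provable in $\PCA+\BI$.
\item The maximal order type of the immersion relation is less than $\psi_0(\Omega_\omega\cdot\varepsilon_{\Omega_3+1})$.
\item The immersion theorem is provable in $\PCA_0+\Pi^1_2\text{-BI}$.
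\end{enumerate}
\end{theorem}

We use no well-quasi-ordering theorem of the series, but the strategy owes much to Robertson and Seymour. Localising a bad sequence is the idea of Graph Minors IV (1990) and XVIII (2003). Taming vortices comes from XVII (1999), the induction on labelled drawings from XIX (2004), and the use of clique minors from XXIII (2010). Our treatment of bounded width follows Geelen, Gerards and Whittle (2002). The connection between multiples of $\Omega_\omega$ and $\omega$-models of $\Pi^1_1$-comprehension is due to Thomson and Rathjen (2020). Our contribution is to organise the argument by edge cuts in such a way that the labels in the interior of a surface never change.

The graph-theoretic results we quote concern finite graphs and piecewise linear drawings, and so are arithmetical. For a) and c) we rely on the observation of Krombholz and Rathjen (2020, Section 2) that this finite part of the theory can be developed in $\mathrm{ACA}_0$. Part b) needs only the truth of these results. Sections 2 to 4 take place in $\PCA$, except where $\BI$ is mentioned.

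\section{Well-quasi-ordering rooted graphs}

A \emph{rooted graph} is a connected graph with a distinguished vertex $\rho$, whose edges are called \emph{roots}. Its vertex set is $V^+$, and $V=V^+\setminus\{\rho\}$. Every $v\in V$ has a label and a numbering of its edges. Labels determine degrees, and comparable labels have the same degree. In every family we consider, the degrees are bounded and the labels come from a wqo.

Write $G\le G'$ if $G$ and $G'$ have equally many roots and there are
\begin{itemize}
\item an injection $f$ of the vertices that preserves $\rho$ and does not decrease labels, and
\item edge-disjoint trails, one from $f(u)$ to $f(v)$ for each edge $uv$, such that for $v\in V$ the trail of the $i$-th edge at $v$ starts with the $i$-th edge at $f(v)$.
\end{itemize}
The ends of the trails use up all edges at image vertices, so no trail passes through an image vertex.

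For $Y\subseteq V^+$, let $\delta(Y)$ be the set of edges leaving $Y$ and call $\kappa(Y)=|\delta(Y)|$ the \emph{order} of $Y$. We have
\begin{equation}\label{sub}
\kappa(Y\cap Z)+\kappa(Y\cup Z)\le\kappa(Y)+\kappa(Z),\qquad
\kappa(Y\setminus Z)+\kappa(Z\setminus Y)\le\kappa(Y)+\kappa(Z).
\end{equation}
We regard $Y\subseteq V$ as a rooted graph by identifying its complement with $\rho$. It is \emph{co-connected} if $V^+\setminus Y$ is connected. It is \emph{linked in} $A\supseteq Y$ if no set between $Y$ and $A$ has order less than $\kappa(Y)$. If in addition $\kappa(Y)=\kappa(A)$, then $Y\le A$ by Menger's theorem. To \emph{cut} an edge is to replace it by two roots.

A wqo family of rooted graphs remains wqo if the roots are numbered and the numbers must be respected. Indeed, take an infinite ascending subsequence and compose the permutations of the roots along it; two of the composites agree. This gives the following principle of \emph{gluing}. Suppose that each graph of a family, after boundedly many edges are cut, can be partitioned into boundedly many sets of bounded order, all from a wqo family. Then the family is wqo.

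\begin{lemma}\label{mbs}
Consider a family of rooted graphs with boundedly many roots, a set $F_0$ of formal parents, and a relation ``child of'' such that:
\begin{enumerate}[(i)]
\item a child $B$ of a graph $A$ has fewer vertices than $A$, and $B\le A$ if $\kappa(B)=\kappa(A)$;
\item if $B$ is a child of a graph or formal parent $A$, and $B'$ is a child of $B$ with $\kappa(B')\le\kappa(B)$, then $B'$ is a child of $A$.
\end{enumerate}
If the children of $F_0$ are not wqo, there are bad sequences $F_1,\dots,F_t$ and orders $j_1<\dots<j_t$ such that $F_s$ consists of children of $F_{s-1}$ of order $j_s$, and the children of $F_t$ are wqo.
\end{lemma}

\begin{proof}
Let $j_s$ be least such that the children of $F_{s-1}$ of that order are not wqo. Among them take a minimal bad sequence $F_s=(A_i)$, minimising the number of vertices at each step. By (ii), its children of order less than $j_s$ are wqo. Suppose $(B_l)$ is a bad sequence of its children of order $j_s$. Dropping initial terms, assume that the parent $A_i$ of $B_0$ has the least index among the parents of the $B_l$. By (i) and (ii), the sequence $A_0,\dots,A_{i-1},B_0,B_1,\dots$ contradicts minimality. Hence the orders increase and the process stops.
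\end{proof}

An \emph{$n$-wall} is a subdivided hexagonal wall avoiding $\rho$, with $n$ disjoint rows and $n$ disjoint columns. Relative to a wall, a set of order less than $n/3$ is \emph{big} if it contains a row, and \emph{small} otherwise. Exactly one of such a set and its complement is big, and any three big sets share a row. The number $n$ is always chosen last and sufficiently large, and ``bounded'' never involves $n$. In particular, a union of boundedly many small sets of bounded order is small.

Suppose $Y\subseteq V$ is big for a wall $W$. Among its big subsets of least order, an inclusion-minimal one is called a \emph{core} of $Y$. A core $A$ is connected, and in any bipartition of $A$ one side has order at least $\kappa(A)$. By \eqref{sub}, this last property implies that
\begin{equation}\label{uncross}
\text{for every set $D$,}\qquad \kappa(D\cup A)\le\kappa(D)\quad\text{or}\quad\kappa(D\setminus A)\le\kappa(D).
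\end{equation}

\begin{lemma}\label{carving}
A family of sets of order at most $\theta$ is wqo if the family of their cores, taken over all $n$-walls, is wqo.
\end{lemma}

\begin{proof}
Let $A,A'$ be cores of $Y$ for $W,W'$. If $A$ is $W'$-big, the first inequality of \eqref{sub} gives $A'\subseteq A$. If each is small for the other wall, the second gives $A\cap A'=\emptyset$. So the maximal cores are disjoint. Identify each of them, and also $V^+\setminus Y$, to a single vertex.

An $n$-wall of the quotient avoiding the last vertex would lift to a wall in $Y$ with no row inside a core, which is impossible. By the grid theorem (Graph Minors V) and the bound on the degrees, the cut functions of the quotients have branch-width at most a common constant.

By Geelen, Gerards and Whittle (2002, Theorem 2.1), an integer-valued symmetric submodular function has an optimal branch decomposition that is linked. For $Y$ this is a binary tree of subsets, with $Y$ at the top, in which each inner set is partitioned by its two successors. The leaves are maximal cores or single vertices, and the orders are at most the constant. For nested sets of the tree, the least order of a set between them is attained in the tree. By \eqref{uncross} this holds before the identification too.

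The children of a set $A$ of the tree are the sets $B\subsetneq A$ of the tree such that no set of the tree strictly between them has order less than $\kappa(B)$. Put a formal parent above $Y$ and define its children in the same way. If the lemma fails, Lemma~\ref{mbs} gives a bad sequence whose children are wqo. Each term is a leaf or the union of two children, which contradicts gluing.
\end{proof}

Fix $\theta$. A wall \emph{points at} a set $A\subseteq V$ of order at most $\theta$ if $A$ is big and has no big subset of smaller order. A small set $Y\subseteq A$ of order at most $\theta$ is then \emph{tight} if no small set between $Y$ and $A$ has smaller order. A sequence $(G_i,A_i,W_i)$ is \emph{localised} if $W_i$ is an $n$-wall of $G_i$ pointing at $A_i$, the sequence $(A_i)$ is bad, and the tight sets of all the $(A_i,W_i)$ together are wqo. A quasi-order is \emph{strongly} wqo if no formula defines a bad sequence in it; this is a scheme.

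\begin{lemma}\label{local}
Let $\mathcal G$ be a family of graphs with $k\le\theta$ roots that is not wqo.
\begin{enumerate}[a)]
\item There is a localised sequence with $G_i\in\mathcal G$ and $A_i$ co-connected. If the co-connected sets of order less than $k$ in $\mathcal G$ are wqo, then moreover no $W_i$-big subset of $V(G_i)$ has order less than $k$.
\item Assume $\BI$. If $\theta=3$ and $\mathcal G$ and its labels are recursive, there is a localised sequence with $G_i\in\mathcal G$ whose tight sets are strongly wqo.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $A$ be co-connected of order at most $\theta$. If some wall points at $A$, choose one that minimises $(b_0,\dots,b_\theta)$ lexicographically, where $b_j$ counts the big subsets of $A$ of order $j$. The children of $A$ are its co-connected tight sets. If no wall points at $A$, its children are its co-connected proper subsets that are linked in it. Each graph has a formal parent, whose children are the co-connected sets linked in $V$, including $V$.

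A child of $A$ of order at most $\kappa(A)$ is linked in $A$, which gives (i). For (ii), suppose that $C\supseteq B'$ witnesses that $B'$ is not tight, respectively not linked, in $A$. Then $\kappa(C\cap B)\ge\kappa(B')$ and $\kappa(C\cup B)\ge\kappa(B)$, contrary to \eqref{sub}.

Lemma~\ref{mbs} gives a bad sequence whose children are wqo. If no wall points at a term, its cores are children, since adding to a core a component of its complement that avoids $\rho$ would lower the order. By Lemma~\ref{carving} there are only finitely many such terms, and we drop them.

Let $A$ be a remaining term with chosen wall $W$, and let $B$ be a core, for a wall $W'$, of a tight set $Y$. By Lemma~\ref{carving} it suffices to show that $B$ is a child. If $D\subseteq A$ is $W'$-big and $W$-small of order at most $\theta$, then $\kappa(D\cup Y)\ge\kappa(Y)$, and so
\[\kappa(D)\ge\kappa(D\cap Y)\ge\kappa(B).\]
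Thus $B$ is tight, and every $W'$-big subset of $A$ of order less than $\kappa(B)$ is $W$-big. Suppose that a component $K$ of $V^+\setminus B$ avoids $\rho$. Then $K\subseteq A$, and both $K$ and $B\cup K$ have order less than $\kappa(B)$. As $B$ is tight, $K$ is $W$-big, so $\kappa(A)\le\kappa(K)<\kappa(B)$. Hence $W'$ points at $A$. Since $K$ is $W'$-small, this contradicts the choice of $W$.

Under the additional hypothesis we have $j_1=k$. We claim that every $D\subseteq V$ containing a term of some $F_s$ has order at least $k$. This is clear for $s=1$. If $D$ contains a child of $A$ of larger order than $A$, then $\kappa(D\cap A)\ge\kappa(A)$. So $\kappa(D)\ge\kappa(D\cup A)$, and the claim follows by induction. The same inequalities apply when $A=A_i$ and $D$ is $W_i$-big.

b) Repeat the construction without requiring co-connectedness, so that all tight sets are children. The relation ``child of'' is recursive, and $F_s$ can be chosen recursive in $\mathcal O_s$. If $t\le2$, the children of $F_t$ form a wqo recursive in $\mathcal O_2$, and $\BI$ applies to its tree of bad sequences. If $t=3$, the same argument covers the children of order less than $3$. A definable bad sequence of children of order $3$ gives, as in Lemma~\ref{mbs}, a definable bad extension of $A_0,\dots,A_{i-1},B_0$ by children of $F_2$ of order $3$. The tree of such extensions is recursive in $\mathcal O_2$, and it is well-founded by minimality. This contradicts $\BI$.
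\end{proof}

The next lemma lets us separate an exceptional small set from the rest of a graph.

\begin{lemma}\label{hull}\leavevmode
\begin{enumerate}[a)]
\item Let $W$ point at $A$, and let $E$ be small of order at most $\theta/2$. There is a tight set $C\supseteq E\cap A$, called a \emph{hull} of $E$, all of whose components meet $E$ and which has the following property. If $P$ is small, is disjoint from $E$, has order at most $\theta/2$ and has no small superset of smaller order, then $P\cap(A\setminus C)$ is tight.
\item For $h$ and $Z\subseteq V^+$ there is a small set, of order bounded in terms of $h$ and $|Z|$, that contains every connected small set of order at most $h$ meeting $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Since $\kappa(A\setminus E)\ge\kappa(A)$, we have $\kappa(E\setminus A)\le\kappa(E)$, and therefore $\kappa(E\cap A)\le2\kappa(E)\le\theta$. Let $C$ be a small set of least order between $E\cap A$ and $A$. A component missing $E$ could be removed.

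Put $Y=P\cap(A\setminus C)$, and let $D$ be a small set of least order between $Y$ and $A$. As before $\kappa(D)\le\kappa(P\cap A)\le\theta$. Since $\kappa(D\cup P)\ge\kappa(P)$, we may assume $D\subseteq P$. Then $\kappa(C\setminus D)\ge\kappa(C)$, and so $\kappa(Y)=\kappa(D\setminus C)\le\kappa(D)$.

b) Fix $h+1$ rows. Every small set of order at most $h$ avoids one of them. For a row $R$ and $v\in Z$, there are at most $4^h$ maximal connected sets of order at most $h$ that contain $v$ and avoid $R$. This is the bound on important cuts; see Cygan et al.\ (2015, Theorem 8.11). Take the union of all these sets.
\end{proof}

A rooted graph is \emph{reduced} if
\begin{enumerate}[(R1)]
\item every nonempty connected subset of $V$ of order at most $3$ is a single vertex, and
\item $\kappa(Y)\ge\deg v$ whenever $v\in Y\subseteq V$.
\end{enumerate}
Both conditions pass to subsets.

\begin{lemma}\label{reduce}
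Assume $\BI$. If the immersion theorem fails, there is a bad sequence of reduced graphs of bounded degree, with equally many roots and labels in a wqo, such that the labels of degree at most $3$ form a strong wqo.
\end{lemma}

\begin{proof}
By Higman's lemma there is a bad sequence of connected graphs for immersion. Let $H$ be its first term and put $m=2|E(H)|+1$. No later term has $|V(H)|$ pairwise $m$-edge-connected vertices. Otherwise Menger's theorem would give the required number of edge-disjoint paths from each of them to the first one, and joining these would immerse $H$. So we can colour the vertices with $|V(H)|$ colours, giving distinct $m$-edge-connected vertices distinct colours.

Replace each vertex by a path with $m$-fold edges, each of whose vertices receives the colour and at most one original edge. Mark one vertex of each path, and add one root to the graph. Label vertices by colour, mark and degree, distinct labels being incomparable. If two of these graphs are comparable, each path is mapped into a single path, and the marks make this map injective. Contracting the paths gives an immersion. Hence the recursive family of all graphs with one root and labels in this finite set is not wqo.

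We next describe an operation on a localised sequence with $\theta\ge3$. Call a connected set $P$ a \emph{star} if one of its vertices is joined to the edges of $\delta(P)$ by $\kappa(P)$ edge-disjoint trails. Stars satisfy \eqref{uncross}, and all connected sets of order at most $3$ are stars. Partition $A_i$ into as few parts as possible, each a single vertex or a small star of order at most $\theta$.

Every part $P$ of order at most $\theta$ is tight. If not, take a small set of least order between $P$ and $A_i$. By \eqref{uncross} it can be chosen to be a union of parts. It is connected, and it is a star by Menger's theorem, contrary to the choice of the partition.

Contract each part with more than one vertex, and label the new vertex by that part with numbered roots. The labels are wqo. The sequence remains bad, since any trails through a contracted star can be routed through the star itself. Now take a minimal big union $B$ of parts with $\kappa(B)\le\theta$, and move to $\rho$ the at most $\theta$ parts of $B$ incident with $\delta(B)$. By gluing, the remaining graphs are still not wqo. A connected big set of order at most $\theta$ in what remains would be a proper subset of $B$, so there is none. Consequently the remaining graphs satisfy (R1), and they satisfy (R2) for vertices of degree at most $\theta$.

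Apply this first to the sequence of Lemma~\ref{local}b). The resulting labels are strongly wqo, because the argument for numbering roots applies to definable sequences by full induction. Apply it again, using Lemma~\ref{local}a) with $\theta$ at least all degrees. This gives reduced graphs, and by (R1) it creates no new label of degree at most $3$.
\end{proof}

\section{Graphs that are nearly drawn in a surface}

From now on $Q$ is a wqo of labels of degree at most $3$, and $Q^\pm=Q\times\{+,-\}$ consists of two incomparable copies of it. A \emph{residual} of a wqo is the set of elements above no term of a given finite bad sequence. Its \emph{proper} residuals are obtained by extending that sequence.

Surfaces are compact and connected, their boundary components are called \emph{cuffs}, and genus means Euler genus. Orientable surfaces are given an orientation. The sign of a vertex drawn in such a surface is $+$ if its edges are numbered clockwise, and $-$ otherwise. For a residual $I$ of $Q^\pm$, a drawing has \emph{type $I$} if the pair of label and sign of each interior vertex belongs to $I$. In a non-orientable surface we require this for both signs. Type $I$ is preserved when a surface is cut.

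A \emph{chart} of $G$ consists of a set $B\subseteq V$ of $Q$-labelled vertices satisfying (R1), and a drawing of $B$ with some of its edges in a surface $\Sigma$. Every other edge-end at a vertex of $B$ is drawn as a \emph{leg} running to $\partial\Sigma$. The \emph{exterior} arises from $G$ by deleting the drawn edges and replacing the vertices of $B$ by \emph{terminals} of degree one, one for each leg. The chart has \emph{depth} at most $h$ if the terminals of any boundary arc can be separated from all other terminals by deleting at most $h$ exterior edges. It is \emph{central} for a wall if every big set of order at most $n/10$ meets $B$.

The pair $(G,W)$ is \emph{$(h,I)$-flat} if it has a central chart with genus, number of cuffs and depth at most $h$, in which every component of the drawing either has type $I$ or lies in a small set of order at most $h$. A set $S\subseteq V^+$ is \emph{free} if all its small supersets have order at least $\sum_{v\in S}\deg v$.

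\begin{lemma}\label{dichotomy}
For all $d,z$ there is $h$ with the following property. Let $G$ be reduced, with degrees at most $d$ and labels of degree at most $3$ in $Q$, and let $W$ be an $n$-wall. If $(G,W)$ is not $(h,Q^\pm)$-flat, then for every free set $S$ with degree sum at most $z$, every pairing of $\delta(S)$ in which paired edges have different ends in $S$ is realised by edge-disjoint paths.
\end{lemma}

\begin{proof}
We use the structure theorem of Graph Minors XVI, (3.1); see also Diestel et al.\ (2012). For every $p$ it provides $h_0$ such that a graph $\Gamma$ with a sufficiently large $n$-wall satisfies one of the following.
\begin{itemize}
\item There is a $K_p$ minor, no branch set of which lies strictly on the small side of a vertex separation of order less than $p$.
\item For a set $Z$ of at most $h_0$ vertices, $\Gamma-Z$ is a union of edge-disjoint \emph{cells}, assigned to closed discs in a surface of genus at most $h_0$. The vertices shared by cells, called \emph{nodes}, are placed on the boundaries of their discs, and discs meet only in nodes. Each cell has at most three nodes, except for at most $h_0$ \emph{vortices}. These have disjoint discs, and in each of them at most $h_0$ disjoint paths join an interval of nodes to its complement. No cell contains all vertices of the big side of a separation of $\Gamma-Z$ of order less than $n/5$.
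\end{itemize}
Let $\Gamma$ be the union of cliques $K_v$, $v\in V^+$, where $K_v$ consists of the edges at $v$ and $M$ private vertices. It contains a subdivision of $W$. Take $p=2z$, and $M$ large in terms of $h_0,d,z$.

In the first case, Graph Minors XIII, Section 5, gives disjoint paths for any pairing of $\delta(S)$, unless a separation of order less than $|\delta(S)|$ has $\delta(S)$ on one side and a branch set strictly on the other. Given such a separation, $S$ and the vertices whose cliques lie on the first side form a small set of order less than $|\delta(S)|$. This contradicts freeness. The disjoint paths in $\Gamma$ yield the required paths in $G$.

In the second case a clique contains boundedly many nodes, since the genus and the vortices are bounded. So all but boundedly many private vertices of $K_v$ are not nodes. They lie in a single cell, along with all vertices of $K_v-Z$, and we assign $v$ to that cell. A cell is \emph{special} if it is a vortex, or is assigned $\rho$ or an end of an edge of $G$ belonging to $Z$.

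The vertices assigned to any other cell form a set of order at most $3$. By (R1) they are pairwise non-adjacent, so they can be drawn in its disc with their edges running to the nodes. Let $B$ consist of all these vertices, and turn the slightly shrunk special discs into cuffs. Only boundedly many edges join different special cells. Edge-disjoint paths avoiding $Z$ among the vertices assigned to a vortex give disjoint paths in that vortex, so the depth is bounded. Finally, a big set of order at most $n/10$ avoiding $B$ would have a big subset of order less than $n/5$ assigned to one cell. This is excluded, so the chart is central.
\end{proof}

A rooted graph is \emph{$h$-tame of type $I$} if it has at most $h$ roots and $V$ is partitioned into a \emph{body} and connected \emph{pieces} as follows.
\begin{itemize}
\item The body satisfies (R1) and is drawn with type $I$ in a closed surface of genus at most $h$. Edges leaving it are drawn as stubs.
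\item Each piece is joined to the body by exactly one edge, its \emph{leg}. The pieces are grouped into sequences called \emph{chains}.
\item Each chain has a \emph{spine}, a path in the body that begins and ends with a root. The edges leaving it on one of its sides are exactly the legs of the chain, in their order. The spines are disjoint.
\item The other edges leaving the pieces of a chain lie on edge-disjoint \emph{tracks}. These are trails that begin and end with a root, and in between visit only pieces of the chain, in increasing order.
\end{itemize}
A chain can be split at any place by cutting its spine and tracks there. So if we delete boundedly many pieces, or cut boundedly many edges that are neither legs nor inside pieces, then boundedly many further cuts make the graph tame again.

\begin{lemma}\label{taming}
For every $h$ there is $h'$ such that every $(h,I)$-flat pair has a small set $E\ni\rho$ of order at most $h'$ whose complement, after some edges are cut, is $h'$-tame of type $I$ with small pieces.
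\end{lemma}

\begin{proof}
Choose a base point on each cuff and list the legs cuff by cuff, starting at the base points. A \emph{gap} is a boundary arc between consecutive legs or base points. Its \emph{weight} is the least number of exterior edges separating the earlier terminals from the later ones. All weights are at most $r=h^2$. Let $U_i$ be the smallest side of a minimum exterior cut that contains exactly the first $i$ terminals. By \eqref{sub} these sets increase. Let $P_i$ be $U_i\setminus U_{i-1}$ without its terminal. The $P_i$ partition $V^+\setminus B$ and have order at most $2r+1$.

Suppose that a new chart with bounded parameters is obtained by removing from $B$ some vertices of a small set $Y$ of bounded order. Then it is central. Otherwise let $D$ be a big set witnessing this, and form the sets $P_i$ of the new chart. Taking the first $i$ for which $D\cap(P_1\cup\dots\cup P_i)$ is big, we find that $P_i$ is big. Then $P_i\setminus Y$ contradicts centrality of the old chart.

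A \emph{short arc} is a simple arc between boundary points that crosses no leg and at most one drawn edge. If it separates $\Sigma$, take the vertices on one side, together with the corresponding side of a minimum exterior cut. This set has bounded order. Either it or its complement is small, which determines a \emph{small side} of the arc. To cut along a short arc means to cut $\Sigma$, to turn the crossed edge into legs, and to remove the small side if there is one. Unless the small side is a disc, this lowers the pair (genus, number of cuffs) lexicographically. It adds at most one cuff and keeps the depth bounded. Whenever such a lowering is possible below, we perform it and restart with a larger $h$. This happens boundedly often.

Apply the following operations for as long as possible.
\begin{enumerate}
\item If a gap of weight less than $r$ lies on a face incident with a drawn edge, \emph{open} that edge: slit $\Sigma$ from the gap to just beyond the edge, so that the edge becomes two consecutive legs.
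\item Cut along a short arc whose small side is a disc containing a vertex but no base point.
\end{enumerate}
In the first operation, the gap between the new legs has weight one more than the old gap, and the other weights are unchanged. The second increases no weight. So the weights remain at most $r$. The process stops, since each step removes drawn edges or vertices. At that stage every gap whose face is incident with a drawn edge has weight $r$. Fix the sets $U_i$ and $P_i$ of this stage.

Next, at each base point, cut off a small disc containing it, bounded by a short arc and with as many vertices as possible. On each cuff this leaves an interval of old legs and at most one new leg. The ends of any further short arc can be slid back to the old boundary. So its small side is a disc without vertices, and it crosses no edge. It follows that the facial walks between the consecutive legs of a cuff form a closed trail. As degrees are at most $3$, this is a cycle or a component with one vertex, and the cycles of different cuffs are disjoint.

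The legs of each component of the drawing now fill whole cuffs. Hence the components can be separated from one another by cuts of bounded order. By centrality one of them lies on the big side, and we keep only that component. The chart is still central. Therefore its drawing is not contained in a small set of bounded order, and so it has type $I$ and more than one vertex.

Every gap between consecutive old legs has weight $r$. Suppose that leg $i$ lies between two such gaps. A set between $U_{i-1}$ and $U_i$ separates the terminals at one of these gaps, so there are $r$ edge-disjoint exterior paths from $U_{i-1}$ to the complement of $U_i$. They use all edges of both cuts, and for successive $i$ they concatenate to tracks. The $i$-th terminal has degree one and so lies on none of them; thus its edge leads to $P_i$. A component of $P_i$ missing this edge could be removed from $U_i$ without changing the size of the cut. Hence $P_i$ is connected.

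Take these $P_i$ as pieces, and the corresponding subpaths of the cycles as spines. Cut the end edges of spines and tracks, and the remaining legs. Let $E$ consist of all vertices outside $B$ and the pieces. If a piece contains $\rho$, add it to $E$ and split its chain. The set $E$ and the pieces are small by centrality.
\end{proof}

A \emph{frame} over a wqo $X$ of labels of degree one consists of a surface $\Sigma$ with boundary, finitely many root points on $\partial\Sigma$, and finitely many disjoint boundary arcs avoiding them. These arcs are called \emph{sectors}, and each carries a residual of $X$. A graph \emph{in} the frame is drawn in $\Sigma$ without $\rho$, with its roots ending at the root points. It has \emph{leaves} on the sectors, labelled from their residuals. Its other vertices are interior, are labelled from $Q$, and form a set satisfying (R1). Consider the $\Pi^1_2$ statement
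\begin{quote}
$S(I)$: for every wqo $X$ and every frame over $X$, the graphs of type $I$ in that frame are wqo under $\le$.
\end{quote}
The relation $\le$ is not required to respect drawings.

\begin{lemma}\label{tame}
Assume $S(I)$. Then the $h$-tame graphs of type $I$ with pieces from a given wqo family are wqo.
\end{lemma}

\begin{proof}
We use induction on the genus $g$, for all $h$. Take a bad sequence in one surface. If infinitely many bodies admit a non-contractible curve with boundedly many crossings, cut along these curves and split chains as necessary. Each graph becomes at most two tame graphs of smaller genus, and gluing applies. So either $g=0$, or the representativity of the bodies tends to infinity. In the latter case it still does so after the deletion of a spine, which lies on a face. By Graph Minors VII, large representativity forces a fixed triangulation of the surface as a minor. We may thus assume that the body minus any one spine has genus $g$ as an abstract graph.

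Replace each piece by a leaf and delete the tracks. The label of the leaf records the piece with numbered roots, its chain, and which roots are its leg and the entrance and exit of each track. Make a cuff beside each spine, carrying its two roots and its leaves, and a cuff for each other root. By $S(I)$, some earlier graph is below a later one, respecting numbered roots. As degrees are at most $3$, the trails form a subdivision.

We claim that the order of each chain is preserved. Otherwise the image of a spine runs from a root point $a$ past the legs of leaves $x,y$ to a root point $b$, while the order on the cuff is $a,y,x,b$. Cap the cuff with a disc containing the edges $ay$, $xb$, $ba$ and a vertex joined to all four points. With the images of the spine and legs, this gives a $K_5$ minor. It is disjoint from the image of the rest of the body, which has genus $g$. This contradicts the additivity of genus (Mohar and Thomassen, 2001).

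The labels provide embeddings of the pieces. Each track can be routed along the corresponding track, through the pieces that are not images. So the original graphs are comparable.
\end{proof}

\begin{lemma}\label{flat}
Assume $S(I)$. If $\theta$ is large in terms of $h$, then only finitely many pairs $(G_i,W_i)$ of a localised sequence are $(h,I)$-flat.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{taming} to a flat term $(G,A,W)$, and let $Z$ be the set of ends in $G$ of the roots of the tame graph. A piece $P$ has $\kappa(P)$ edge-disjoint trails to these roots: along its tracks in both directions, and along its leg and spine. If $P$ has a small superset of smaller order, the component of that set containing $P$ therefore meets $Z$.

Add to $E$ the set from Lemma~\ref{hull}b), and then all pieces meeting it. As pieces are connected, a set of bounded order splits only boundedly many of them. So $E$ remains small, with order bounded in terms of $h$. No piece outside $E$ has a small superset of smaller order.

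For $\theta$ large, let $C$ be a hull of $E$ and put $A'=A\setminus C$. Then $\kappa(A')\le2\theta$, and by Lemma~\ref{hull}a) the intersection of $A'$ with any piece is tight. Set aside these intersections for the at most $2\theta$ pieces that contain an edge of $\delta(A')$ or have their leg in it. After boundedly many cuts, the rest of $A'$ is tame with tight pieces. If infinitely many terms were flat, Lemma~\ref{tame} and gluing would contradict badness.
\end{proof}

\section{Bar induction in the proof of the immersion theorem}

We now show that $S(I)$ is progressive in $I$. A frame is \emph{simpler} than another if its triple
\[(\text{genus},\ \text{number of cuffs},\ \text{multiset of residuals of sectors})\]
is lexicographically smaller. Here a multiset decreases when a member is replaced by finitely many, possibly no, proper residuals of it. For a fixed wqo $X$ this relation is well-founded.

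Curves avoid vertices, and their \emph{length} is their number of edge crossings. Arcs have both ends on the boundary. We need the linkage theorem of Graph Minors VII in the following form.

\begin{quote}
For a surface with at least three cuffs and a number $t$, there is $L\ge t$ as follows. Let a graph of maximum degree at most $3$ meet the boundary in $t$ terminals of degree one. Suppose that every simple closed curve or simple arc of length at most $L$ either cuts off a disc or, if closed, surrounds a cuff. Suppose also that its length is at least the number of terminals it cuts off. Then any system of disjoint arcs joining terminals is realised by disjoint paths of the graph with the same ends.
\end{quote}

The graph may also have leaves on the boundary that are not terminals. To see this, delete them, and take a curve violating the hypothesis with the fewest crossings of deleted edges. Slide a crossing nearest to a leaf onto the boundary. This gives one or two arcs with fewer such crossings, and one of them still violates the hypothesis.

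\begin{lemma}\label{surface}
Let $H$ be a graph of type $I\ne\emptyset$ in a frame $\Phi$ with $k$ roots. There are a number $h$, finitely many simpler frames and finitely many proper residuals $I'$ of $I$ as follows. Let $G$ be of type $I$ in $\Phi$ with $H\not\le G$, and let $W$ be an $n$-wall for which no big subset of $V$ has order less than $k$. Then
\begin{enumerate}[a)]
\item for some small $E\ni\rho$ of order at most $h$, cutting at most $h$ edges turns $V^+\setminus E$ into a graph of type $I$ in one of the simpler frames, or
\item $(G,W)$ is $(h,I')$-flat for one of the residuals $I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m\in I$ list the signed labels of the interior vertices of $H$, followed by two arbitrary elements of $I$. Take $L$ from the linkage theorem, for $\Sigma$ with $m$ additional cuffs, allowing a terminal for each root and leaf of $H$ and three for each $q_j$. Put $L'=L+6$. A system of curves of bounded length has a unique \emph{big region}, the complementary component containing a row of $W$. We suppose that a) fails for the boundedly many cuts made below.

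\emph{Short curves.} A simple closed curve or arc of length at most $L'$ separates $\Sigma$, and its small side is a disc or a cylinder around a cuff without sectors. Otherwise cutting along it and keeping the big region would give a). By the hypothesis on $W$, its length is at least the number of root points on its small side. For an arc of length at most $L$, call the boundary interval of its small side its \emph{shadow}.

\emph{Choosing leaves.} Let $x_1,\dots,x_l$ be the labels of the leaves of $H$ along a sector $s$, and let $y_0$ be the first point of $s$. Given $y_j$, take a shadow containing it that extends past as many subsequent leaves as possible, and past the end of $s$ if possible. Let $y_{j+1}$ be the first leaf of $s$ beyond this shadow with label at least $x_{j+1}$.

Suppose that one of $y_1,\dots,y_l$ does not exist, or that the shadow chosen for $y_l$ reaches the end of $s$. Then $s$ is covered by at most $l+1$ shadows and by intervals each of which has no label above some $x_j$. Cut along the corresponding arcs and keep the big region. Successive cuts along arcs do not increase (genus, number of cuffs) lexicographically. Every other sector leaves at most one interval, and $s$ is replaced by sectors with proper residuals. This gives a). So the choice succeeds, and a shadow containing a chosen leaf contains no other chosen leaf and no root point.

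\emph{Choosing interior vertices.} A \emph{net} is a connected union of curves of total length at most $L'$. It \emph{covers} the points outside its big region. Try to choose interior vertices $v_1,\dots,v_m$ with signed labels at least $q_1,\dots,q_m$, ignoring signs if $\Sigma$ is non-orientable. We require that no net covers $v_j$ together with a boundary point or an earlier $v_i$.

Suppose this fails at $j$. Obtain $I'$ by removing from $I$ everything above $q_j$, with both signs in the non-orientable case. For each cuff and each earlier $v_i$, choose a net covering it entirely whose big region contains a minimal set of vertices. Two disjoint nets covering a common point have nested big regions. Hence every vertex that violates type $I'$ is covered by a net that meets $\partial\Sigma$ or one of the chosen nets.

The interior vertices form a central chart of depth at most $k$, whose legs are the edges to leaves and to $\rho$. Add a small cuff at each chosen net. In each of $2L'$ rounds, open all edges of the faces that touch the boundary, using disjoint slits from the existing gaps. Each round increases the depth by at most two. At the end, none of the covering nets crosses a drawn edge. So every component of the drawing that violates type $I'$ lies in a small set of order at most $L'+k$. This is b).

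\emph{Routing.} It remains to show that $H\le G$ if all $v_j$ can be chosen. Remove a small disc around each $v_j$. The terminals are the resulting edge-ends, the chosen leaves and the root points. Consider a simple curve $\gamma$ of length at most $L$ in the new surface.

First let $\gamma$ be closed or have both ends on $\partial\Sigma$. If its small side meets $\partial\Sigma$, it contains no $v_j$, and its terminals are either root points or a single leaf. In the latter case $\gamma$ has positive length because $G$ is connected. If its small side is an interior disc, it contains at most one $v_j$, and then $\gamma$ has length at least $\deg v_j$ by (R1).

Now let $\gamma$ have an end on the circle around $v_j$. By the choice of the vertices, its other end is on the same circle. Together with either arc of that circle it forms a closed curve of length at most $L'$, whose small side is an interior disc containing no other $v_i$. Thus $\gamma$ cuts off a disc. Applying (R1) to the closed curve that encloses $v_j$, we see that the length of $\gamma$ is at least the number of terminals cut off.

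So the linkage theorem applies. Some homeomorphism of $\Sigma$ fixes the root points, takes the leaves of $H$ to the chosen leaves, and takes its interior vertices with their numbered edge-ends to the $v_j$. In the orientable case this uses the agreement of signs. The edges of $H$ become disjoint arcs between terminals, and realising them gives $H\le G$.
\end{proof}

\begin{lemma}\label{progressive}
If $S(I')$ holds for every proper residual $I'$ of $I$, then $S(I)$ holds.
\end{lemma}

\begin{proof}
We may assume $I\ne\emptyset$, since otherwise the graphs in a frame have bounded size. Fix $X$. We use induction on frames, ordered first by simplicity and then by the number $k$ of roots. The induction formula is $\Pi^1_1$, so this induction is available in $\PCA$.

A co-connected subset of a graph in a frame is a graph in a frame with the same surface and sectors. Indeed, its complement can be removed one vertex at a time, by pulling a vertex along a root to the boundary.

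Suppose that $H$ begins a bad sequence, and apply Lemma~\ref{surface} to $H$. Localise the later terms by Lemma~\ref{local}a), with $\theta$ large. The additional hypothesis there holds by induction on $k$. By Lemma~\ref{flat}, outcome b) of Lemma~\ref{surface} occurs only finitely often.

In outcome a), let $C$ be a hull of $E$ in $A_i$. The complement of $A_i$ is connected and every component of $C$ meets $E$. So $A_i\setminus C$ is a co-connected subset of the graph in the simpler frame, and it has bounded order. These subsets lie in finitely many simpler frames and are therefore wqo. The hulls are tight, so gluing contradicts the badness of $(A_i)$.
\end{proof}

\begin{lemma}\label{finish}
Assume $S(Q^\pm)$, and let $X$ be a wqo of labels of bounded degree whose labels of degree at most $3$ lie in $Q$. Then the reduced $X$-labelled graphs with $k$ roots are wqo.
\end{lemma}

\begin{proof}
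We prove this for labels in each residual $J$ of $X$, by induction on $J$ and then on $k$. Again the induction formula is $\Pi^1_1$. Suppose that $H$ begins a bad sequence. Localise the later terms by Lemma~\ref{local}a), with $\theta$ large. By Lemma~\ref{flat}, we may assume that all terms have the pairing property of Lemma~\ref{dichotomy}, with $z=2|E(H)|$.

The set $\{\rho\}$ is free. Try to enlarge it, keeping it free, by one vertex for each label $q$ of a vertex of $H$, the new vertex having label at least $q$. If this succeeded, pairing the edges as in $H$ would give $H\le G_i$. So we reach a free set $S$ and a label $q$ of $H$ for which there is no suitable vertex.

Let $v\notin S$ have label at least $q$. Some small superset of $S\cup\{v\}$ has order less than $\kappa(S)+\deg v$. Its component containing $v$ meets $S$, for otherwise (R2) and the freeness of $S$ would give the opposite inequality. By Lemma~\ref{hull}b), $S$ and all these vertices lie in a small set $E$ of bounded order. If $C$ is a hull of $E$, then $A_i\setminus C$ has order at most $2\theta$ and no label above $q$. The induction hypothesis and gluing give a contradiction.
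\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}a)]
Suppose the immersion theorem fails. Take the bad sequence of Lemma~\ref{reduce}, and let $Q$ consist of its labels of degree at most $3$. Then $Q^\pm$ is strongly wqo. By Lemma~\ref{finish}, $S(Q^\pm)$ fails. By Lemma~\ref{progressive}, a finite bad sequence for whose residual $S$ fails has a proper extension with the same property. Always taking the extension with the least code, we define an infinite bad sequence in $Q^\pm$, a contradiction.
\end{proof}

\section{Placing the proof-theoretic strength}

It remains to bound the ordinal of $\PCA+\BI$. We use the ramified set theory of Buchholz (1992), with his operators $\cH_\gamma$ and derivability relation $\cH\vdash^\alpha_\beta\Gamma$, where $\alpha$ bounds the height and $\beta$ the cut rank. Write $C_i(\gamma)$ for his set $C(\gamma,\psi_i\gamma)$, and $\Theta$ for finite sets of ordinal parameters. The sets $C_i(\gamma)$ increase with $i$ and $\gamma$, and $C_i(\gamma)\cap\Omega_{i+1}=\psi_i\gamma$. If $\gamma\in C_i(\gamma)$ and $\gamma<\gamma'$, then $\psi_i\gamma<\psi_i\gamma'$.

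Call a ramified formula \emph{bounded} if its terms have levels below $\Omega_\omega$. His embedding, collapsing and boundedness theorems give the following facts.
\begin{enumerate}[(B1)]
\item The following have derivations of height and cut rank below $\Omega_\omega$, controlled by $\cH_0$ and their parameters: the logical and equality axioms for bounded formulas, the formulas $\mathrm{Ad}(L_{\Omega_{i+1}})$, and, for each axiom $\forall\vec x\,\exists y\,F$ of $\mathrm{KPl}^r$ and terms $\vec s$ of level below $\Omega_\omega$, some bounded instance $F(\vec s,t)$. So do all true arithmetical sentences.
\item Let $\gamma\in\cH_\gamma[\Theta]$, $\Theta\subseteq C_i(\gamma+1)$ and $\Gamma\subseteq\Sigma(\Omega_{i+1})$. If $\cH_\gamma[\Theta]\vdash^\beta_\beta\Gamma$ with $\beta<\Omega_\omega$, then $\cH_{\gamma'}[\Theta]\vdash^{\psi_i\gamma'}_{\psi_i\gamma'}\Gamma$ for some $\gamma'<\gamma+\Omega_\omega$.
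\item If a $\Sigma(\Omega_1)$ sentence $(\exists y\in L_{\Omega_1})F$ is derivable with height and cut rank $\beta<\Omega_1$, then it has a witness in $L_\beta$.
\end{enumerate}

We count the inferences that lie outside such derivations separately. Extend the bounded formulas by connectives and by quantifiers over all terms of level below $\Omega_\omega$. Define $\Theta\Vdash^\alpha\Gamma$ by the usual $\cH_0[\Theta]$-controlled rules for conjunction, disjunction and cut, but without requiring the height to exceed the level of a witness. The axioms are the sequents containing a set $\Delta$ of bounded formulas with $\cH_0[\Theta]\vdash^\beta_\beta\Delta$ for some $\beta<\Omega_\omega$. Write $\Vdash^\alpha_0$ if all cut formulas are bounded.

\begin{lemma}\label{collapse}
Let $\Theta\Vdash^\alpha_0\Gamma$, where $\Theta\subseteq C_i(1)$ and $\Gamma\subseteq\Sigma(\Omega_{i+1})$. Put $\hat\alpha=\Omega_\omega\cdot(\alpha+1)$. Then $\cH_{\hat\alpha}[\Theta]\vdash^{\psi_i\hat\alpha}_{\psi_i\hat\alpha}\Gamma$.
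\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $i$, $\Theta$ and $\Gamma$. All formulas in the derivation are bounded, and $\hat\alpha\in\cH_0[\Theta]\subseteq C_i(1)$. For an axiom, apply (B2) with $\gamma=0$.

For a conjunction, the levels of the indices $\iota$ are bounded by an element of $\cH_0[\Theta]\cap\Omega_{i+1}\subseteq\psi_i(1)$. So the induction hypothesis applies to each premise with the same $i$. If its height is $\alpha_\iota$, then $\psi_i\hat\alpha_\iota<\psi_i\hat\alpha$, and we repeat the inference.

For a disjunction or a cut, the premises have a common height $\alpha_0<\alpha$. Choose $j>i$ such that all terms involved have level below $\Omega_j$. Apply the induction hypothesis with $j$ and repeat the inference. This gives
\[\cH_{\hat\alpha_0}[\Theta]\vdash^\beta_\beta\Gamma,\qquad\text{where }\beta=\psi_j\hat\alpha_0+1<\Omega_\omega.\]
Now apply (B2) with $i$ and $\gamma=\hat\alpha_0$. The claim follows because $\hat\alpha_0+\Omega_\omega\le\hat\alpha$.
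\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}b)]
The theory $\mathrm{KPl}^r$ proves $\Pi^1_1$-comprehension. It also proves that a well-founded tree belonging to an admissible set has its rank function in that set, and that $\mathcal O_2\in a_3$ whenever $a_1\in a_2\in a_3$ are admissible; see J\"ager (1986). Therefore $\BI$ and full induction follow from $\in$-induction on $L_{\Omega_3}$ for all formulas. In $\Vdash$, the usual derivation of this principle for a term $t$ has height at most $\omega\cdot(|t|+1)$, since tautologies have finite height. By (B1) the other axioms have finite height.

Let $R$ be the recursive tree of bad sequences for immersion. By part a), the sentence ``$L_{\Omega_1}$ contains a rank function for $R$'' has a $\Vdash$-derivation of height below $\Omega_3\cdot2$. There is a finite bound on the number of logical symbols of its cut formulas outside their bounded subformulas. Unbounded formulas play no role in axioms, so Gentzen's reduction removes all cuts on them at the cost of finitely many exponentiations. We obtain a $\Vdash^\alpha_0$-derivation with $\alpha<\varepsilon_{\Omega_3+1}$. By Lemma~\ref{collapse} and (B3), the height of $R$ is less than
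\[\psi_0(\Omega_\omega\cdot(\alpha+1))<\psi_0(\Omega_\omega\cdot\varepsilon_{\Omega_3+1}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}c)]
By J\"ager and Strahm (1999), $\Pi^1_2$-BI implies $\omega$-model reflection for $\Pi^1_3$ formulas, and $\PCA_0$ is axiomatised by such a formula. Given a bad sequence of graphs, take a coded $\omega$-model of $\PCA_0$ containing it and $\mathcal O_3$. An ill-founded tree recursive in $\mathcal O_2$ has a path recursive in $\mathcal O_3$. So the model computes $\mathcal O_2$ correctly and is correct about the well-foundedness of such trees. Formulas relativised to the model are arithmetical in its code. Hence it satisfies each instance of induction and of $\BI$, which contradicts part a).
\end{proof}

The upper end of the range given by Krombholz and Rathjen for the immersion theorem thus moves down to
\[\psi_0(\Omega_\omega\cdot\varepsilon_{\Omega_3+1})<\psi_0(\Omega_\omega\cdot\Omega_4)<\psi_0(\Omega_\omega^2)<\psi_0(\Omega_\omega^{\omega^\omega}).\]
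We have not determined the exact maximal order type. The strict inequality in Theorem~\ref{main}b) shows that some further improvement is possible. Our argument also does not cover the graph minor theorem, or the labelled immersion theorem with unbounded degrees. For these, the reduction in Lemma~\ref{reduce} would have to be replaced.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

W. Buchholz (1992). A simplified version of local predicativity. In P. Aczel, H. Simmons and S. Wainer (eds.), \emph{Proof Theory}. Cambridge University Press.

M. Cygan et al.\ (2015). \emph{Parameterized Algorithms}. Springer.

R. Diestel, K. Kawarabayashi, T. M\"uller and P. Wollan (2012). On the excluded minor structure theorem for graphs of large tree-width. \emph{J. Combin. Theory Ser. B} 102, 1189--1210.

H. Friedman, N. Robertson and P. Seymour (1987). The metamathematics of the graph minor theorem. \emph{Contemp. Math.} 65, 229--261.

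J. Geelen, A. Gerards and G. Whittle (2002). Branch-width and well-quasi-ordering in matroids and graphs. \emph{J. Combin. Theory Ser. B} 84, 270--290.

G. J\"ager (1986). \emph{Theories for Admissible Sets: A Unifying Approach to Proof Theory}. Bibliopolis.

G. J\"ager and T. Strahm (1999). Bar induction and $\omega$ model reflection. \emph{Ann. Pure Appl. Logic} 97, 221--230.

M. Krombholz and M. Rathjen (2020). Upper bounds on the graph minor theorem. In \emph{Well-Quasi Orders in Computation, Logic, Language and Reasoning}, Trends in Logic 53. Springer. arXiv:1907.00412.

B. Mohar and C. Thomassen (2001). \emph{Graphs on Surfaces}. Johns Hopkins University Press.

N. Robertson and P. Seymour. Graph Minors. \emph{J. Combin. Theory Ser. B}.
IV: Tree-width and well-quasi-ordering, 48 (1990).
V: Excluding a planar graph, 41 (1986).
VII: Disjoint paths on a surface, 45 (1988).
XIII: The disjoint paths problem, 63 (1995).
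XVI: Excluding a non-planar graph, 89 (2003).
XVII: Taming a vortex, 77 (1999).
XVIII: Tree-decompositions and well-quasi-ordering, 89 (2003).
XIX: Well-quasi-ordering on a surface, 90 (2004).
XXIII: Nash-Williams' immersion conjecture, 100 (2010).

I. A. Thomson and M. Rathjen (2020). Well-ordering principles, $\omega$-models and $\Pi^1_1$-comprehension. In \emph{The Legacy of Kurt Sch\"utte}. Springer.

\endgroup
\end{document}
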